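# Many models of an unsuperstable theory in the cardinality of the language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T\subseteq T_1$ be first-order theories with $T$ complete and unsuperstable. Using a black box, Shelah proved that $\mathrm{PC}(T_1,T)$ has $2^\lambda$ models of cardinality $\lambda\ge|T_1|$ when $\lambda=\lambda^{\aleph_0}$. We remove the hypothesis $\lambda=\lambda^{\aleph_0}$, in ZFC, for every $\lambda\ge\aleph_2$ except certain singular second-order fixed points of the aleph function. If $0^\sharp$ does not exist, there are no exceptions. The bound $\aleph_2$ is optimal.

## 1. Introduction

Throughout, $T$ is a complete unsuperstable theory, $T_1\supseteq T$ is consistent, and $\lambda\ge |T_1|$ is uncountable. The class $\mathrm{PC}(T_1,T)$ consists of the reducts of models of $T_1$ to the language of $T$. The number of its isomorphism types in cardinality $\lambda$ is $\dot I(\lambda,T_1,T)$.

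### Known results

The main non-structure theorem of Shelah's *Black boxes* [1, Theorem 2.3] concerns models generated from trees with $\chi+1$ levels by up to $\lambda$ function symbols. Assuming $\lambda=\lambda^\chi$, it gives $2^\lambda$ models with no $\pm\varphi$-embedding between any two, where $\varphi$ detects the branches of the tree. Its first-order application is item 1 below. Discussion 2.9 of [1] asks what happens if only $\lambda=\lambda^{<\chi}$ is assumed. For $\chi=\aleph_0$ this is no assumption at all.

Shelah proved $\dot I(\lambda,T_1,T)=2^\lambda$ in each of the following cases.

1. $\lambda=\lambda^{\aleph_0}$ [1, Conclusion 2.8(1)].
2. $T$ is unstable [2, VIII §3], [3, Theorem 0.1].
3. $\lambda>|T_1|$ [2, VIII §2]. Here the models can be chosen with no elementary embedding between any two [4].
4. $T_1=T$ [2].
5. There is $\mu$ with $\mu<\lambda\le\mu^{\aleph_0}$ and $2^\mu<2^\lambda$, by the counting method of [2, VIII §1].

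These are the best results I know of. They leave the case where $T$ is stable and $\lambda=|T_1|<\lambda^{\aleph_0}$. There the conclusion can fail: consistently, there are a countable unsuperstable $T$ and a $T_1$ of size $\aleph_1$ such that $\mathrm{PC}(T_1,T)$ is categorical in $\aleph_1$ [5].

### New results

Call $\lambda$ **exceptional** if all three of the following hold:

- $\lambda$ is singular;
- there are $\lambda$ fixed points of the aleph function below $\lambda$;
- $\nu^{\aleph_0}>\lambda$ for some $\nu<\lambda$.

No regular cardinal, no strong limit cardinal, and no $\aleph_\alpha$ with $\alpha<\aleph_\alpha$ is exceptional.

**Theorem A.** *If $\lambda\ge|T_1|+\aleph_2$ is not exceptional, then $\dot I(\lambda,T_1,T)=2^\lambda$. If $0^\sharp$ does not exist, this holds for every $\lambda\ge|T_1|+\aleph_2$.*

By [5], $\aleph_2$ cannot be replaced by $\aleph_1$.

We also obtain the non-embeddability conclusion of [1, Theorem 2.3]. In §2 we fix a formula
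$$\varphi(z_1,z_2,\dots)=\exists x\bigwedge_{n\ge1}\psi_n(x,z_n),$$
where the $\psi_n$ are first-order formulas in the language of $T$. As in [1], a *$\pm\varphi$-embedding* is a function preserving $\varphi$ and $\neg\varphi$.

**Theorem B.** *Suppose $|T_1|+\aleph_2\le\lambda<\lambda^{\aleph_0}$. Let $\mu$ be the least infinite cardinal with $\mu^{\aleph_0}>\lambda$.*

*(a) Suppose $\lambda\ge2^{\aleph_0}$, and either $\lambda<\mu^{+\mu}$ or $\mu$ is a strong limit. Then $\mathrm{PC}(T_1,T)$ has $2^\lambda$ members of size $\lambda$ with no $\pm\varphi$-embedding between any two.*

*(b) Suppose $T$ is stable, and either $\lambda$ is not exceptional or $0^\sharp$ does not exist. Then $\mathrm{PC}(T_1,T)$ has $2^\lambda$ members of size $\lambda$ with no elementary $\pm\varphi$-embedding between any two. If $\lambda>\mu^+$ is regular, they can be chosen with no elementary embedding between any two.*

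Under the singular cardinals hypothesis, (a) covers every $\lambda$ with $2^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$.

I do not prove Theorem A in ZFC for all exceptional cardinals. The following weaker statement has no exceptions.

**Theorem C.** *If $\lambda\ge|T_1|+\beth_\omega$, then $\dot I(\lambda,T_1,T)\ge2^{\beth_\omega}$.*

### Method

With $\lambda$ function symbols, an embedding may use a different term for every branch of a tree, so the terms cannot be made constant by Fodor's lemma. We handle this in two ways.

In §3 we enlarge the template so that many sequences of terms have limits, and we use trees from which branches have been removed. A Baire category argument shows that any embedding fills a removed branch. The pressing-down analysis of tuples there comes from [2, VIII §2]. A related covering hypothesis is used in [7] to rule out superlimit models.

In §4 we use the forking invariants of Kojman and Shelah [8], choosing each branch to avoid all invariants generated by earlier branches. Section 5 contains counting arguments, and §6 proves the theorems.

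## 2. Preliminaries

Write $\mathfrak c=2^{\aleph_0}$ and $S^\kappa_\omega=\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$. A sequence is *cofinal in $\delta$* if its entries are below $\delta$ and have supremum $\delta$. For each ordinal $\delta\le\lambda$ of cofinality $\omega$, fix an increasing cofinal sequence $\langle\delta(i):i<\omega\rangle$. All tuples are finite.

### Trees

Let $\mathbb T={}^{\le\omega}\lambda$. Let $\Delta(s,t)$ be the length of the longest common initial segment of $s$ and $t$, so that $\Delta(t,t)$ is the length of $t$. Two tuples from $\mathbb T$ of the same length are *similar*, written $\bar s\sim\bar t$, if for all $i,j$
$$\Delta(s_i,s_j)=\Delta(t_i,t_j)\qquad\text{and}\qquad s_i<_{\rm lex}s_j\iff t_i<_{\rm lex}t_j .$$
Similarity can therefore be checked one pair of coordinates at a time.

Let $\mathbb T_0$ consist of the finite sequences and the eventually zero sequences. It has size $\lambda$.

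**Lemma 2.1.** *Let $O\subseteq\lambda$ and let $\bar t$ be a tuple from $\mathbb T$. One can replace the infinite $t_j$ having an entry outside $O$ by members of $\mathbb T_0$, so that the resulting tuple $\bar t'$ satisfies $\bar t\bar s\sim\bar t'\bar s$ for every tuple $\bar s$ from ${}^{\le\omega}O$.*

*Proof.* Take $\ell$ larger than all finite $\Delta(t_i,t_j)$, and so large that each such $t_j\restriction\ell$ has an entry outside $O$. Replace $t_j$ by $t_j\restriction\ell$ followed by zeros. Equal sequences remain equal. Every other comparison involving a replaced sequence is decided below $\ell$. ∎

### Ehrenfeucht–Mostowski models

Enlarging $T_1$, assume that it is complete and has Skolem functions. Let $L$ and $L_1$ be the languages of $T$ and $T_1$.

A *presentation* is a model $\mathfrak M\models T_1$ together with a set $\Sigma$ of at most $\lambda$ functions $\sigma:\mathbb T^k\to\mathfrak M^l$, where $k,l<\omega$ depend on $\sigma$, such that:

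- **(P1)** For each $L_1$-formula $\vartheta$ and $\sigma_1,\dots,\sigma_r\in\Sigma$, the truth of $\vartheta(\sigma_1(\bar t_1),\dots,\sigma_r(\bar t_r))$ depends only on the similarity class of $\bar t_1\cdots\bar t_r$.
- **(P2)** For each tuple $\bar f$ of $L_1$-terms and $\sigma_1,\dots,\sigma_r\in\Sigma$, the function $\bar t_1\cdots\bar t_r\mapsto\bar f(\sigma_1(\bar t_1),\dots,\sigma_r(\bar t_r))$ is in $\Sigma$.
- **(P3)** Every tuple from $\mathfrak M$ has the form $\sigma(\bar t)$ with $\sigma\in\Sigma$.

A pair satisfying (P1) generates a presentation: close $\Sigma$ under (P2) and pass to the submodel of values.

For ${}^{<\omega}\lambda\subseteq I\subseteq\mathbb T$, let $M_I$ be the $L$-structure consisting of the entries of all $\sigma(\bar t)$ with $\bar t$ from $I$. Then $M_I\prec\mathfrak M\restriction L$ and $M_I\in\mathrm{PC}(T_1,T)$.

The standard existence theorem for tree-indexed templates gives the following.

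**Fact 2.2** ([2, VII §3], [3, §1]). *There are $L$-formulas $\varphi_n(x,y_n)$ for $n\ge1$, a presentation, and unary functions $\sigma_\alpha\in\Sigma$ for $\alpha\le\omega$ with the following property. Writing $a_t=\sigma_{\operatorname{lh}(t)}(t)$, for $\eta\in{}^\omega\lambda$ and $\nu\in{}^n\lambda$ we have*
$$\mathfrak M\models\varphi_n(a_\eta,a_\nu)\iff\nu=\eta\restriction n .$$

We use only this presentation and extensions of it. The tuples $a_{\langle\xi\rangle}$ are distinct, so $|M_I|=\lambda$ whenever $|I|=\lambda$.

For a nonempty finite $\nu$, let $\nu^+$ be $\nu$ with its last entry increased by one. Put
$$b_\nu=a_\nu a_{\nu^+},\qquad \psi_n(x,y_ny_n')=\varphi_n(x,y_n)\wedge\neg\varphi_n(x,y_n').$$
These $\psi_n$ define the formula $\varphi$ of the introduction.

**Lemma 2.3.** *For $\eta\in{}^\omega\lambda$, the type $\{\psi_n(x,b_{\eta\restriction n}):n\ge1\}$ is realized in $M_I$ if and only if $\eta\in I$.*

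*Proof.* If $\eta\in I$, then $a_\eta$ realizes it. Suppose $\eta\notin I$ and $\bar t$ is from $I$. For large $n$, no $t_j$ extends $\eta\restriction(n-1)$. Then $(\bar t,\eta\restriction n)\sim(\bar t,(\eta\restriction n)^+)$, so no $\sigma(\bar t)$ satisfies $\psi_n(x,b_{\eta\restriction n})$. ∎

### Covering

For regular $\kappa$, let $\mathrm{Cov}(\lambda,\rho,\kappa)$ be the following statement. There is a family of at most $\lambda$ subsets of $\lambda$, each of size less than $\rho$, such that every subset of $\lambda$ of size at most $\kappa$ is covered by fewer than $\kappa$ of them.

**Lemma 2.4.**

*(i) Let $\aleph_0=\operatorname{cf}\mu<\mu\le\lambda$. If $\lambda<\mu^{+\mu}$ or $\mu$ is a strong limit, then $\mathrm{Cov}(\lambda,\mu,\kappa)$ holds for all sufficiently large regular $\kappa<\mu$.*

*(ii) Let $\lambda$ be singular. If there are fewer than $\lambda$ fixed points of the aleph function below $\lambda$, or if $0^\sharp$ does not exist, then $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$ holds for all sufficiently large regular $\kappa<\lambda$.*

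*Proof.* (i) For strong limit $\mu$, use Shelah's revised GCH [6]. It states that for all large regular $\kappa<\mu$ there are $\lambda$ subsets of $\lambda$, each of size at most $\kappa$, such that every member of $[\lambda]^\kappa$ is a union of fewer than $\kappa$ of them.

Now let $\lambda=\mu^{+\alpha}$ and $|\alpha|+\aleph_0<\kappa<\mu$. No cardinal in $[\mu,\lambda]$ has cofinality $\kappa$. We build a suitable family of at most $\lambda$ sets on each cardinal $\nu\le\lambda$, by induction. For $\nu<\mu$ take $\{\nu\}$. Otherwise transfer the earlier families to the ordinals below $\nu$ and take their union. This works because a subset of $\nu$ of size at most $\kappa$ is a union of fewer than $\kappa$ bounded sets.

(ii) The first case is [8, Theorem 2.8], from [9, §4]. It gives $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$ whenever $\kappa<\lambda$ exceeds both $\operatorname{cf}\lambda$ and the number of fixed points below $\lambda$.

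In the second case take $\kappa>\operatorname{cf}\lambda$, and use the constructible bounded subsets of $\lambda$ of size at most $\kappa$. There are $\lambda$ of them. By Jensen's covering theorem, each subset of $\lambda$ of size at most $\kappa$ is covered by at most $\operatorname{cf}\lambda$ of them. ∎

## 3. Limits of terms and missing branches

This section does not assume that $T$ is stable.

**Theorem 3.1.** *Suppose $\aleph_0=\operatorname{cf}\mu<\mu\le\lambda$ and $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. Suppose $\mathrm{Cov}(\lambda,\mu,\kappa)$ holds for all sufficiently large regular $\kappa<\mu$.*

*Then $\mathrm{PC}(T_1,T)$ has $\mu^{\aleph_0}$ members of size $\lambda$ with no $\pm\varphi$-embedding between any two. If $2^\nu\ge\lambda$ for some $\nu<\mu$, it has $2^\lambda$ such members.*

Fix increasing cardinals $\kappa_n$ with supremum $\mu$, each of the form $(\nu^{\aleph_0})^+$ with $\nu$ infinite, such that $\mathrm{Cov}(\lambda,\mu,\kappa_n)$ holds. Thus $\kappa_n>\aleph_1$ is regular, $\kappa_n^{\aleph_0}=\kappa_n$, and $|\alpha|^{\aleph_0}<\kappa_n$ for $\alpha<\kappa_n$.

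### The presentation

**Lemma 3.2.** *The presentation of Fact 2.2 extends to a presentation $(\mathfrak M,\Sigma)$ with a family $\mathcal P$ of subsets of $\Sigma$ such that:*

*(i) For every $n$, each subset of $\Sigma$ of size at most $\kappa_n$ is covered by fewer than $\kappa_n$ members of $\mathcal P$.*

*(ii) Suppose the functions $\sigma_m:\mathbb T^k\to\mathfrak M^l$, $m<\omega$, lie in one member of $\mathcal P$, and $C\subseteq\mathfrak M$ is countable. Then there is $\sigma\in\Sigma$ such that, for every $\bar t\in\mathbb T^k$, the tuple $\sigma(\bar t)$ satisfies each formula over $C$ that is satisfied by $\sigma_m(\bar t)$ for all large $m$.*

*Proof.* Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. We build a continuous elementary chain of presentations $(\mathfrak M_i,\Sigma_i)$, $i<\omega_1$.

At stage $i$, choose a family $\mathcal P_i$ of at most $\lambda$ subsets of $\Sigma_i$, each of size less than $\mu$. We require that it include the earlier families and satisfy (i) for $\Sigma_i$.

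Identify $\mathfrak M_i$ with its diagonal image in $\mathfrak M_i^\omega/\mathcal U$. For each sequence $\langle\sigma_m\rangle$ from one member of $\mathcal P_i$, with common $k$ and $l$, add to $\Sigma_i$ the function
$$\bar t\longmapsto[\langle\sigma_m(\bar t):m<\omega\rangle]_{\mathcal U}.$$
This adds at most $\lambda$ functions, since $|A|^{\aleph_0}<\mu$ for $A\in\mathcal P_i$. By Łoś's theorem, (P1) is preserved. Let $(\mathfrak M_{i+1},\Sigma_{i+1})$ be the presentation generated.

Take unions at the end. Clause (i) holds because $\kappa_n$ is regular and greater than $\aleph_1$. For (ii), choose $i$ such that $C\subseteq\mathfrak M_i$ and $\mathcal P_i$ contains the given member of $\mathcal P$. The function added for $\langle\sigma_m\rangle$ at that stage is as required. ∎

We use this presentation for the rest of the section.

### The trees

Let $\mathcal N={}^\omega(\omega+1)$. All sequence spaces carry the product of discrete topologies. We need a variant of Bernstein's construction.

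**Lemma 3.3.** *There are pairwise disjoint sets $B_n\subseteq\mathcal N$, $n<\omega$, with the following property. Let $n<\omega$, and let $h_j:P_j\to\mathcal N$ be countably many continuous injections with closed domains $P_j\subseteq{}^\omega2$. Then some $z\in{}^\omega2$ satisfies $h_j(z)\in B_n$ for every $j$ with $z\in P_j$.*

*Proof.* List the $\mathfrak c$ possible pairs $(n,\langle h_j\rangle)$ in order type $\mathfrak c$. At each stage fewer than $\mathfrak c$ points have been assigned. By injectivity, there is $z$ for which none of the defined values $h_j(z)$ has been assigned. Assign these countably many values to $B_n$. ∎

For $\gamma<\mu$ of cofinality $\omega$, define a continuous map $g_\gamma:{}^\omega\lambda\to\mathcal N$ by
$$g_\gamma(\eta)(i)=|\{j<\omega:\gamma(j)\le\eta(i)\}| .$$
The value $g_\gamma(\eta)$ determines whether $\eta$ is cofinal in $\gamma$. Indeed, $\eta$ is cofinal in $\gamma$ exactly when the entries of $g_\gamma(\eta)$ are finite and unbounded.

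For $S\subseteq S^{\kappa_n}_\omega$, put
$$X(n,S)={}^\omega\kappa_n\setminus\{\eta:\text{for some }\gamma\in S,\ \eta\text{ is cofinal in }\gamma\text{ and }g_\gamma(\eta)\in B_n\}.$$

Suppose we are given pairs $(n_\xi,S_\xi)$, indexed by a subset of $\lambda$, where $S_\xi\subseteq S^{\kappa_{n_\xi}}_\omega$ and $S^{\kappa_{n_\xi}}_\omega\setminus S_\xi$ is stationary. For a set $U$ of indices let
$$I(U)={}^{<\omega}\lambda\cup\{\langle\xi\rangle^\frown\eta:\xi\in U,\ \eta\in X(n_\xi,S_\xi)\}.$$
This tree has size $\lambda$.

**Proposition 3.4.** *Let $U,V$ be sets of indices and let $\xi\in U$. Suppose $S_\xi\setminus\bigcup_{\zeta\in v}S_\zeta$ is stationary for every finite $v\subseteq\{\zeta\in V:n_\zeta=n_\xi\}$. Then there is no $\pm\varphi$-embedding of $M_{I(U)}$ into $M_{I(V)}$.*

*Proof.* Suppose $F$ is one. Write $n=n_\xi$, $\kappa=\kappa_n$ and $S=S_\xi$. For $\nu\in{}^{<\omega}\kappa$, write
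$$c_\nu=F(b_{\langle\xi\rangle^\frown\nu})=\tau_\nu(\bar s_\nu),\qquad \tau_\nu\in\Sigma .$$
For $\eta\in{}^\omega\kappa$, let $q_\eta=\{\psi_{r+1}(x,c_{\eta\restriction r}):r<\omega\}$. By Lemma 2.3,
$$q_\eta\text{ is realized in }M_{I(V)}\iff\eta\in X(n,S).\tag{1}$$
We shall realize $q_\eta$ for some $\eta\notin X(n,S)$.

**Step 1: pressing down.** For $\alpha<\kappa$, let $H_\alpha$ consist of the ordinals below $\alpha$, the ordinal $\lambda$, and all entries of members of $\bar s_\nu$ for $\nu\in{}^{<\omega}\alpha$. These sets increase continuously and have size less than $\kappa$. Let $W$ be the stationary set of $\varepsilon\in S^\kappa_\omega\setminus S$ with $H_\varepsilon\cap\kappa=\varepsilon$.

For $\varepsilon\in W$, choose $\eta_\varepsilon\in{}^\omega\kappa$ cofinal in $\varepsilon$. Then $\eta_\varepsilon\in X(n,S)$. So $q_{\eta_\varepsilon}$ has a realization $\sigma_\varepsilon(\bar t_\varepsilon)$ with $\bar t_\varepsilon$ from $I(V)$.

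Each coordinate $t$ of $\bar t_\varepsilon$ is of exactly one of three kinds.

- It is *bounded* if all its entries lie in a single $H_\alpha$ with $\alpha<\varepsilon$.
- It is *critical* if all its entries lie in $H_\varepsilon$ but it is not bounded. Then $t$ is infinite, and $t$ determines $\varepsilon$.
- It is *escaping* if some entry is outside $H_\varepsilon$. If $t(e)$ is the first such entry, call $t\restriction e$ its *stem* and $\min(H_\varepsilon\setminus t(e))$ its *ceiling*.

We shrink $W$ three times, keeping it stationary.

First, using Lemma 3.2(i), arrange that all $\sigma_\varepsilon$ lie in one member of $\mathcal P$. Arrange also that the tuples $\bar t_\varepsilon=(t_{\varepsilon,1},\dots,t_{\varepsilon,k})$ are pairwise similar, and that the kind of each coordinate is independent of $\varepsilon$. Fix $\ell\ge1$ greater than all finite $\Delta(t_{\varepsilon,i},t_{\varepsilon,j})$.

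Second, arrange that the following are independent of $\varepsilon$:

- each bounded coordinate;
- the stem and ceiling of each escaping coordinate;
- the first $\ell$ entries of each critical coordinate.

This is possible by Fodor's lemma, because these data come from some $H_\alpha$ with $\alpha<\varepsilon$, and $|H_\alpha|^{\aleph_0}<\kappa$.

Let $J\subseteq\{1,\dots,k\}$ be the set of critical coordinates. For $j\in J$ write
$$t_{\varepsilon,j}=\langle\zeta_j\rangle^\frown\rho_{\varepsilon,j},\qquad \zeta_j\in V,\quad \rho_{\varepsilon,j}\in X(n_{\zeta_j},S_{\zeta_j}).$$
Let $J_0=\{j\in J:n_{\zeta_j}=n\}$. For $j\in J_0$, the entries of $\rho_{\varepsilon,j}$ lie in $H_\varepsilon\cap\kappa=\varepsilon$. Since the coordinate is critical, $\rho_{\varepsilon,j}$ is cofinal in $\varepsilon$.

Put $\rho_{\varepsilon,0}=\eta_\varepsilon$ and $y_\varepsilon=\langle\rho_{\varepsilon,j}:j\in J\cup\{0\}\rangle$. Restrictions of $y_\varepsilon$ are taken coordinatewise.

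Third, arrange that for every $\varepsilon\in W$ and $r<\omega$ the set
$$W(\varepsilon,r)=\{\varepsilon'\in W:y_{\varepsilon'}\restriction r=y_\varepsilon\restriction r\}$$
is stationary. To do so, remove the $\varepsilon$ for which this fails for some $r$. They form a nonstationary set, since otherwise Fodor's lemma would make $r$ and $y_\varepsilon\restriction r$ constant on stationarily many of them.

**Step 2: a Polish space.** By the hypothesis, we can choose
$$\delta\in S\setminus\bigcup_{j\in J_0}S_{\zeta_j},\qquad \delta>\min W,$$
such that $W(\varepsilon,r)\cap\delta$ is unbounded in $\delta$ for all $\varepsilon\in W\cap\delta$ and $r<\omega$. Since $\operatorname{cf}\delta=\omega$, there is a nonempty countable $R\subseteq W\cap\delta$ such that $W(\varepsilon,r)\cap R$ is unbounded in $\delta$ for all $\varepsilon\in R$ and $r<\omega$.

Let $O$ be the countable set of ordinals occurring in the $y_\varepsilon$, $\varepsilon\in R$. Let $K$ be the closure of $\{y_\varepsilon:\varepsilon\in R\}$ in $({}^\omega O)^{J\cup\{0\}}$, with coordinate projections $\pi_j$. Then $K$ is Polish, and
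$$\text{each nonempty open subset of }K\text{ contains }y_\varepsilon\text{ for unboundedly many }\varepsilon\in R.\tag{2}$$
In particular, $K$ has no isolated points.

Let $G$ be the set of $y\in K$ such that:

- **(G1)** $\pi_j(y)$ is cofinal in $\delta$ for every $j\in J_0\cup\{0\}$.
- **(G2)** For $j\in J$, the sequence $\langle\zeta_j\rangle^\frown\pi_j(y)$ is not a member of any $\bar s_\nu$ with $\nu\in{}^{<\omega}(O\cap\kappa)$.

The set $G$ is comeager. For (G1), all entries in these coordinates are below $\delta$, and by (2) the condition "$\pi_j(y)$ has an entry above $\delta(i)$" is open and dense. Condition (G2) excludes countably many closed sets. Each has empty interior by (2), because the $t_{\varepsilon,j}$ are distinct for distinct $\varepsilon$.

**Step 3: choosing a limit point.** Let $\mathcal H$ be the following countable family of continuous maps $K\to\mathcal N$. It contains $h_0=g_\delta\circ\pi_0$. It also contains $g_\gamma\circ\pi_j$ whenever $j\in J\setminus J_0$ and $\gamma\in S_{\zeta_j}$ is a limit point of $O$.

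For $h\in\mathcal H$, let $Z_h$ be the open set of points at which $h$ is locally constant. The relation
$$\{(y,y')\in(K\setminus Z_h)^2:h(y)=h(y')\}$$
is closed in $K^2$. It has empty interior, since $h$ would be constant on each side of an open rectangle contained in it.

The Kuratowski–Mycielski theorem [10, 19.1] says that a comeager subset of a nonempty perfect Polish space contains a Cantor set whose pairs of distinct points avoid countably many given meager relations. So there is a Cantor set $P\subseteq G$ such that each $h\in\mathcal H$ is injective on $P\setminus Z_h$. By Lemma 3.3 there is $y\in P$ such that
$$h(y)\in B_n\quad\text{for every }h\in\mathcal H\text{ with }y\notin Z_h.\tag{3}$$
Write $\rho_j=\pi_j(y)$ and $\eta=\rho_0$. We claim that
$$\eta\notin X(n,S),\qquad\text{while}\qquad\rho_j\in X(n_{\zeta_j},S_{\zeta_j})\ \text{ for all }j\in J.\tag{4}$$

The sequence $\eta$ is cofinal in $\delta$, and no $\eta_\varepsilon$ with $\varepsilon\in R$ is. Thus $h_0(y)\ne h_0(y_\varepsilon)$ for all $\varepsilon\in R$, and so $y\notin Z_{h_0}$. By (3), $g_\delta(\eta)\in B_n$. As $\delta\in S$, we get $\eta\notin X(n,S)$.

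Now let $j\in J$ and $m=n_{\zeta_j}$. As a limit of members of ${}^\omega\kappa_m$, the sequence $\rho_j$ lies in ${}^\omega\kappa_m$. If $m=n$, then $\rho_j$ is cofinal in $\delta\notin S_{\zeta_j}$, so it lies in $X(m,S_{\zeta_j})$.

Suppose $m\ne n$ and $\rho_j\notin X(m,S_{\zeta_j})$. Then $\rho_j$ is cofinal in some $\gamma\in S_{\zeta_j}$, and $g_\gamma(\rho_j)\in B_m$. The map $h=g_\gamma\circ\pi_j$ belongs to $\mathcal H$. Since $B_m\cap B_n=\emptyset$, (3) gives $y\in Z_h$. Hence $g_\gamma(\rho_{\varepsilon,j})=g_\gamma(\rho_j)$ for some $\varepsilon\in R$. Then $\rho_{\varepsilon,j}$ is also cofinal in $\gamma$, and so $\rho_{\varepsilon,j}\notin X(m,S_{\zeta_j})$. This contradiction proves (4).

**Step 4: realizing $q_\eta$.** Choose $\varepsilon^*\in W$ above $\delta$. Let $\bar t$ be obtained from $\bar t_{\varepsilon^*}$ by replacing each critical coordinate $j$ with $\langle\zeta_j\rangle^\frown\rho_j$. By (4), $\bar t$ is from $I(V)$. Moreover $\bar t\sim\bar t_{\varepsilon^*}$, because the first $\ell$ entries of each coordinate are unchanged and equal coordinates remain equal.

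By (2), choose $\varepsilon_m\in R$ converging to $\delta$ with $y_{\varepsilon_m}\restriction m=y\restriction m$. We claim that for each $r<\omega$,
$$\bar t_{\varepsilon_m}\,\bar s_{\eta\restriction r}\ \sim\ \bar t\,\bar s_{\eta\restriction r}\quad\text{for all large }m.\tag{5}$$
It suffices to compare one coordinate $j$ with one member $s$ of $\bar s_{\eta\restriction r}$.

- If $j$ is bounded, then $t_{\varepsilon_m,j}=t_j$.
- If $j$ is critical, then $t_{\varepsilon_m,j}$ converges to $t_j$, and $t_j\ne s$ by (G2). So the comparisons with $s$ eventually agree.
- Suppose $j$ is escaping, with stem $u$ of length $e$ and ceiling $\beta$. All entries of $s$ lie in $H_\varepsilon$, both for $\varepsilon=\varepsilon^*$ and for $\varepsilon=\varepsilon_m$ with $m$ large. Consider such an $\varepsilon$. If $s$ does not properly extend $u$, its comparison with $t_{\varepsilon,j}$ is determined by $u$. If it does, then $\Delta(s,t_{\varepsilon,j})=e$, and $s(e)<t_{\varepsilon,j}(e)$ exactly when $s(e)<\beta$. In both cases the comparison is independent of $\varepsilon$.

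This proves (5).

For $m\ge r$, the tuple $\sigma_{\varepsilon_m}(\bar t_{\varepsilon_m})$ satisfies $\psi_{r+1}(x,c_{\eta\restriction r})$. By (5) and (P1), so does $\sigma_{\varepsilon_m}(\bar t)$ for all large $m$. Apply Lemma 3.2(ii) to $\langle\sigma_{\varepsilon_m}\rangle$ and the parameters of $q_\eta$. We get $\sigma\in\Sigma$ such that $\sigma(\bar t)$ realizes $q_\eta$. This tuple lies in $M_{I(V)}$, contradicting (1) and (4). ∎

*Proof of Theorem 3.1.* Partition each $S^{\kappa_n}_\omega$ into stationary sets $S_{n,i}$, $i<\kappa_n$.

For the first assertion, let $(n_\xi,S_\xi)$, $\xi<\mu$, list the pairs $(n,S_{n,i})$ without repetition. For $f\in\prod_n\kappa_n$, let $U_f$ be the set of indices of the pairs $(n,S_{n,f(n)})$. Proposition 3.4 applies to $U_f,U_{f'}$ whenever $f\ne f'$, and $|\prod_n\kappa_n|=\mu^{\aleph_0}$.

For the second assertion, fix $n$ with $2^{\kappa_n}\ge\lambda$. Take an independent family $\langle e_\xi:\xi<\lambda\rangle$ of subsets of $\kappa_n$. Put $n_\xi=n$ and $S_\xi=\bigcup_{i\in e_\xi}S_{n,i}$. Proposition 3.4 now applies whenever $U\not\subseteq V$, and $\lambda$ has $2^\lambda$ pairwise incomparable subsets. ∎

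## 4. Choosing branches by their forking patterns

**Theorem 4.1.** *Suppose $T$ is stable, $\operatorname{cf}\mu=\aleph_0$,*
$$\mu^+<\kappa=\operatorname{cf}\kappa\le\lambda<\mu^{\aleph_0},$$
*and $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$ holds. Then $\mathrm{PC}(T_1,T)$ has $2^\kappa$ members of size $\lambda$ with no elementary embedding between any two.*

The case $\mu=\aleph_0$ is allowed. When $\kappa=\lambda$, the covering hypothesis is trivial.

Use the presentation of Fact 2.2. Fix a countable $L_0\subseteq L$ containing the symbols of the $\varphi_n$. In this section, types, forking and elementary submodels refer to the stable structure $\mathfrak M\restriction L_0$. Write $x\downarrow_BC$ if $\operatorname{tp}(x/B\cup C)$ does not fork over $B$. Fix also a countable set of Skolem functions for $\mathfrak M\restriction L_0$.

### Club guessing

We use Shelah's weak club guessing; see [8, Fact 2.6]. We include the short proof.

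**Lemma 4.2.** *There is a family $\mathcal C$ of at most $\kappa$ subsets of $\kappa$, each of order type $\mu$, such that every club of $\kappa$ contains one of them.*

*Proof.* For each $\gamma<\kappa$ of cofinality $\mu^+$, fix a club $C_\gamma\subseteq\gamma$ of order type $\mu^+$. For a club $E$, let $\mathcal C_E$ consist of the initial segments of type $\mu$ of the sets $C_\gamma\cap E$, where these exist.

If no $\mathcal C_E$ works, choose decreasing clubs $E_i$, $i\le\mu^+$, such that $E_{i+1}$ contains no member of $\mathcal C_{E_i}$. Take a limit point $\gamma$ of $E_{\mu^+}$ of cofinality $\mu^+$. Choose $\beta<\gamma$ with $\operatorname{otp}(C_\gamma\cap E_{\mu^+}\cap\beta)\ge\mu$. The sets $C_\gamma\cap E_i\cap\beta$, $i<\mu^+$, then strictly decrease inside a set of size $\mu$, which is impossible. ∎

For $D\in\mathcal C$, put $\delta_D=\sup D$. Call $\mathcal X\subseteq\mathcal C$ *null* if some club contains no nonempty final segment of any member of $\mathcal X$.

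The family $\mathcal C$ is not null, whereas each $\{D:\delta_D\le\beta\}$ is null. If the sets $\mathcal X_\alpha$, $\alpha<\kappa$, are null, then a diagonal intersection of clubs shows that
$$\{D:D\in\mathcal X_\alpha\text{ for some }\alpha<\delta_D\}$$
is null. In particular, a union of fewer than $\kappa$ null sets is null.

For some $n$, the set $\{D:\delta_D(n)=\beta\}$ is non-null for $\kappa$ many $\beta$. Otherwise there would be $\beta^*<\kappa$ such that these sets are null for all $n$ and all $\beta\ge\beta^*$. Every $D$ with $\delta_D>\beta^*$ lies in one of them with $\beta<\delta_D$, so $\mathcal C$ would be null.

We therefore have non-null families $\mathcal C_i\subseteq\mathcal C$, $i<\kappa$, such that members of different families have different suprema.

### The construction

For each $D\in\mathcal C$ we shall choose an increasing sequence $\eta_D\in{}^\omega D$ cofinal in $\delta_D$.

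A *name* is a formal expression $\sigma(\bar u)$, where $\sigma\in\Sigma$ and each $u_j$ is either a member of ${}^{<\omega}\lambda$ or a member of $\mathcal C$. Its *value* is obtained by substituting $\eta_D$ for each $D$. There are $\lambda$ names. Fix a family $\mathcal A$ of sets of names witnessing $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$.

Write each $A\in\mathcal A$ as a continuous increasing union of sets $A_\alpha$, $\alpha<\kappa$, each of size less than $\kappa$. Do this so that names in $A_\alpha$ mention only sets $D$ with $\delta_D<\alpha$. Let $P^A_\alpha$ be the hull of the values of these names under the fixed countable set of Skolem functions. It depends only on the $\eta_D$ with $\delta_D<\alpha$.

We choose $\eta_D$ by recursion on $\delta=\delta_D$. The tree
$$J_\delta=\mathbb T_0\cup\{\eta_{D'}:\delta_{D'}<\delta\}$$
and the models $P^A_\alpha$, $\alpha<\delta$, are already determined. For $\alpha\in D$, let $\alpha'$ be the next element of $D$. For a tuple $x$ from $\mathfrak M$, put
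$$Y(x,A,D)=\{\alpha\in D:\operatorname{tp}(x/P^A_{\alpha'})\text{ forks over }P^A_\alpha\}.$$
Choose $\eta_D$ so that
$$\operatorname{ran}(\eta_D)\mathbin{\triangle}Y(x,A,D)\text{ is unbounded in }\delta\quad\text{for all }A\in\mathcal A\text{ and all }x\text{ from }M_{J_\delta}.\tag{6}$$

This is possible. There are $\mu^{\aleph_0}>\lambda$ candidates and at most $\lambda$ pairs $(x,A)$. Each pair excludes at most $\mu$ candidates, since the ranges of any two that it excludes differ by a finite set.

For $U\subseteq\kappa$, let
$$I[U]={}^{<\omega}\lambda\cup\{\eta_D:D\in\mathcal C_i\text{ for some }i\in U\}.$$
To prove Theorem 4.1, it suffices to show that there is no elementary embedding $M_{I[U]}\to M_{I[V]}$ when $U\not\subseteq V$.

### Verification

Suppose $F$ is such an embedding, and fix $i\in U\setminus V$. For $D\in\mathcal C_i$, choose a name for $x_D=F(a_{\eta_D})$ that mentions only sets from $\bigcup_{j\in V}\mathcal C_j$. These names are covered by fewer than $\kappa$ members of $\mathcal A$. So there are a non-null $\mathcal X\subseteq\mathcal C_i$ and one $A\in\mathcal A$ containing the name of $x_D$ for every $D\in\mathcal X$. Write $P_\alpha=P^A_\alpha$ and $P=\bigcup_{\alpha<\kappa}P_\alpha$.

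For a large regular $\chi$, take a continuous increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of elementary submodels of $H(\chi)$. We require $|N_\alpha|<\kappa$ and $\alpha\subseteq N_\alpha$, and that $N_0$ contain $\lambda$, $\kappa$, $\mathfrak M$, $\Sigma$, $L_0$, $\langle a_t\rangle$, $F$ and $\langle P_\alpha\rangle$.

Put $Q_\alpha=\mathfrak M\cap N_\alpha$, an elementary submodel of $\mathfrak M\restriction L_0$. Let $E$ be the club of limit $\alpha$ with $N_\alpha\cap\kappa=\alpha$. For $\alpha\in E$ we have $P\cap N_\alpha=P_\alpha$.

**Claim 1** (cf. [8, §3]). *Suppose $R\prec\mathfrak M\restriction L_0$, $R\in N_0$, $x$ is from $R$, and $\alpha<\beta<\kappa$. Then*
$$x\downarrow_{R\cap N_\alpha}R\cap N_\beta\iff x\downarrow_{Q_\alpha}Q_\beta .$$

*Proof.* Let $c$ be a tuple from $Q_\gamma$. Its type over $R$ does not fork over some countable subset of $R$. By elementarity this subset can be chosen in $N_\gamma$, and is then contained in $N_\gamma$. Symmetry and finite character give
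$$x\downarrow_{R\cap N_\gamma}Q_\gamma\quad\text{for every }\gamma.$$
Use this for $\gamma=\alpha$ and $\gamma=\beta$. By transitivity, each side of the claim is equivalent to $x\downarrow_{R\cap N_\alpha}Q_\beta$. ∎

**Claim 2.** *Let $\eta\in{}^\omega\kappa$ be increasing, and let $\alpha<\beta<\sup\operatorname{ran}\eta$ with $\alpha,\beta\in E$. Then $\operatorname{tp}(a_\eta/Q_\beta)$ forks over $Q_\alpha$ if and only if $\eta$ has an entry in $[\alpha,\beta)$.*

*Proof.* Let $n$ be least with $\eta(n)\ge\alpha$, and put $\nu=\eta\restriction n\in N_\alpha$.

For a tuple $\bar s$ from $\mathbb T$, let $d(\bar s)<\kappa$ be the least ordinal exceeding all those entries of its members that are below $\kappa$. The tuples $(\rho,\bar s)$ are all similar, as $\rho$ ranges over the infinite extensions of $\nu$ with $d(\bar s)\le\rho(n)<\kappa$.

By (P1) and (P3), there is therefore a complete type $q$ over $\mathfrak M$ consisting of the formulas satisfied by $a_\rho$ whenever $\rho$ extends $\nu$ and $\rho(n)<\kappa$ is large enough. This type belongs to $N_\alpha$. It does not fork over some countable set in $N_\alpha$, so it does not fork over $Q_\alpha$.

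Suppose $\gamma\in E$ and $\gamma\le\eta(n)$. Every tuple from $Q_\gamma$ is $\sigma(\bar s)$ for some $\bar s\in N_\gamma$, and then $d(\bar s)<\gamma$. Thus $a_\eta$ realizes $q\restriction Q_\gamma$. In particular, $q\restriction Q_\beta$ is the unique nonforking extension of $\operatorname{tp}(a_\eta/Q_\alpha)$ to $Q_\beta$.

If $\eta(n)\ge\beta$, then $a_\eta$ realizes this extension. If $\eta(n)<\beta$, then $\varphi_{n+1}(x,a_{\eta\restriction(n+1)})$ is a formula over $Q_\beta$ which $a_\eta$ satisfies and which is not in $q$. ∎

Since $\mathcal X$ is not null, some $D\in\mathcal X$ has a final segment contained in $E$. Put $\delta=\delta_D$, so that $\delta\in E$.

For every $\alpha$, the map $F$ sends $M_{I[U]}\cap N_\alpha$ onto $F[M_{I[U]}]\cap N_\alpha$. Apply Claim 2, and then Claim 1 to $M_{I[U]}$, to $F[M_{I[U]}]$ and to $P$. For all large $\alpha\in D$ we obtain
$$\begin{aligned}\alpha\notin\operatorname{ran}\eta_D&\iff a_{\eta_D}\downarrow_{Q_\alpha}Q_{\alpha'}\\&\iff x_D\downarrow_{Q_\alpha}Q_{\alpha'}\iff x_D\downarrow_{P_\alpha}P_{\alpha'}.\end{aligned}$$
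Hence $\operatorname{ran}(\eta_D)\mathbin\triangle Y(x_D,A,D)$ is bounded in $\delta$.

Write $x_D=\sigma(\bar t)$ with $\bar t$ from $I[V]$. Since $i\notin V$, each infinite coordinate of $\bar t$ is some $\eta_{D'}$ with $\delta_{D'}\ne\delta$. If $\delta_{D'}<\delta$, this coordinate is in $J_\delta$. If $\delta_{D'}>\delta$, it has an entry in $[\delta,\kappa)$, hence outside $N_\delta$.

Apply Lemma 2.1 with $O=N_\delta\cap\lambda$, obtaining a tuple $\bar t'$ from $J_\delta$. Every tuple from $Q_\delta$ has the form $\tau(\bar s)$ with $\bar s$ from ${}^{\le\omega}O$. So $x'=\sigma(\bar t')$ has the same type as $x_D$ over $Q_\delta$, which includes $P_\delta$. Thus $Y(x',A,D)=Y(x_D,A,D)$. Since $x'$ is from $M_{J_\delta}$, this contradicts (6). Theorem 4.1 is proved. ∎

## 5. Counting

Use the presentation of Fact 2.2. Part (i) below is Shelah's counting argument combined with Hajnal's free set theorem.

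**Lemma 5.1.** *Let $\aleph_0\le\mu\le\lambda\le\mu^{\aleph_0}$. In each of the following cases, $\mathrm{PC}(T_1,T)$ has $2^\lambda$ members of size $\lambda$ with no $\pm\varphi$-embedding between any two.*

*(i) $2^\lambda>(2^\mu)^+$.*

*(ii) $2^\lambda=(2^\mu)^+$, and $\mu$ is an uncountable strong limit of cofinality $\omega$.*

*Proof.* A *labelling* is a family $\bar c=\langle c_\nu:\emptyset\ne\nu\in{}^{<\omega}\mu\rangle$ of tuples from $\mathfrak M$, with $c_\nu$ of the same length as $b_\nu$. There are at most $(\lambda^{\aleph_0})^\mu=2^\mu$ labellings. For $\eta\in{}^\omega\mu$, put
$$q(\bar c,\eta)=\{\psi_n(x,c_{\eta\restriction n}):n\ge1\}.$$

A $\pm\varphi$-embedding $F:M_I\to M_J$ gives the labelling $c_\nu=F(b_\nu)$. By Lemma 2.3,
$$I\cap{}^\omega\mu=\{\eta:q(\bar c,\eta)\text{ is realized in }M_J\}.\tag{7}$$
So, for fixed $J$, there are at most $2^\mu$ possibilities for $I\cap{}^\omega\mu$.

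(i) Fix $X\subseteq{}^\omega\mu$ of size $\lambda$, and consider the $2^\lambda$ trees ${}^{<\omega}\lambda\cup Y$ for $Y\subseteq X$. Each of their models receives a $\pm\varphi$-embedding from at most $2^\mu$ of the others. By Hajnal's theorem [11], a set mapping on a set of size $2^\lambda$, whose values have size less than a fixed cardinal below $2^\lambda$, has a free set of size $2^\lambda$. This gives the required family.

(ii) Let $\theta$ be least with $2^\theta>2^\mu$. Then $\mu<\theta\le\lambda$, $2^\theta=2^\lambda$, and $2^{<\theta}=2^\mu=\mu^{\aleph_0}$. The identity $2^\theta=(2^{<\theta})^{\operatorname{cf}\theta}$ shows that $\theta$ is regular.

Choose distinct sequences $\eta_s\in{}^\omega\mu\setminus\mathbb T_0$ for $s\in{}^{<\theta}2$. For $f\in{}^{\le\theta}2$, let
$$I_f=\mathbb T_0\cup\{\eta_{f\restriction\alpha}:\alpha<\operatorname{lh}f\},$$
$$R(\bar c,f)=\{s:q(\bar c,\eta_s)\text{ is realized in }M_{I_f}\}.$$

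Discard each $g\in{}^\theta2$ for which some $R(\bar c,u)$, with $u\in{}^{<\theta}2$, is an unbounded subset of the branch $\{g\restriction\alpha:\alpha<\theta\}$. At most $2^\mu$ functions are discarded.

Fix a remaining $g$ and a labelling $\bar c$. We show that at most $\mathfrak c$ functions $f\in{}^\theta2$ admit a $\pm\varphi$-embedding $M_{I_g}\to M_{I_f}$ with labelling $\bar c$.

For $\alpha<\theta$, choose a countable $O_\alpha\subseteq\lambda$ such that all parameters of $q(\bar c,\eta_{g\restriction\alpha})$ have the form $\tau(\bar s)$ with $\bar s$ from ${}^{\le\omega}O_\alpha$. The set
$$Z_\alpha=\{s\restriction\alpha:\operatorname{lh}s\ge\alpha,\ \eta_s\in{}^\omega O_\alpha\}$$
has size at most $\mathfrak c$ and does not depend on $f$.

Let $f$ admit such an embedding. By (7), $R(\bar c,f)$ is the branch of $g$. Each $R(\bar c,f\restriction\beta)$, $\beta<\theta$, is a subset of this branch, and it is bounded because $g$ was not discarded. These sets increase continuously with $\beta$. Hence $g\restriction\alpha\notin R(\bar c,f\restriction\alpha)$ for club many $\alpha$.

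For such an $\alpha$, take a realization $\sigma(\bar t)$ of $q(\bar c,\eta_{g\restriction\alpha})$ with $\bar t$ from $I_f$. By Lemma 2.1, we may assume that every coordinate outside $\mathbb T_0$ lies in ${}^\omega O_\alpha$. Some coordinate is outside $I_{f\restriction\alpha}$, so it is $\eta_{f\restriction\beta}$ for some $\beta\ge\alpha$. Thus $f\restriction\alpha\in Z_\alpha$ for club many $\alpha$.

This cannot hold for $\mathfrak c^+$ distinct functions $f$. Since $\mathfrak c^+<\theta$, we could find an $\alpha$ in all their clubs at which their restrictions are distinct.

It follows that each remaining $M_{I_g}$ has a $\pm\varphi$-embedding into at most $2^\mu$ of the models $M_{I_f}$. By (7), it also receives one from at most $2^\mu$ of them. A recursion of length $(2^\mu)^+$ now selects the required family. ∎

## 6. Proofs of the main theorems

**Proof of Theorem B.** We have $\mu\le\lambda<\mu^{\aleph_0}$, and $\mu=\aleph_0$ exactly when $\lambda<\mathfrak c$. If $\mu>\aleph_0$, minimality gives $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. It follows that $\operatorname{cf}\mu=\omega$, since otherwise $\mu^{\aleph_0}=\mu$.

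(a) Here $\mu>\aleph_0$, and Lemma 2.4(i) supplies the covering hypothesis of Theorem 3.1.

If $\mu$ is not a strong limit, choose an infinite $\nu<\mu$ with $2^\nu\ge\mu$. Then $2^\nu\ge\mu^{\aleph_0}>\lambda$, and Theorem 3.1 gives $2^\lambda$ models.

If $\mu$ is a strong limit, Theorem 3.1 gives $\mu^{\aleph_0}=2^\mu$ models. This suffices when $2^\lambda=2^\mu$. Otherwise Lemma 5.1 applies.

(b) If $\lambda\le\mu^+$, then $\mu>\aleph_0$ because $\lambda\ge\aleph_2$, and (a) applies. If $\lambda>\mu^+$ is regular, apply Theorem 4.1 with $\kappa=\lambda$.

Suppose finally that $\lambda>\mu^+$ is singular. If $2^\lambda>(2^\mu)^+$, use Lemma 5.1(i). Otherwise $2^\kappa$ takes at most two values for $\mu\le\kappa<\lambda$, so it is eventually constant. By the Bukovský–Hechler theorem, its eventual value is $2^\lambda$.

Since $\mu<\lambda<\mu^{\aleph_0}$, the hypothesis of (b) implies that of Lemma 2.4(ii). We can therefore choose a regular $\kappa\in(\mu^+,\lambda)$ such that $2^\kappa=2^\lambda$ and $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$ holds. Theorem 4.1 finishes the proof. ∎

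**Proof of Theorem A.** The upper bound $2^\lambda$ is immediate. If $\lambda=\lambda^{\aleph_0}$ or $T$ is unstable, use Shelah's results 1 and 2 from the introduction. Otherwise use Theorem B(b), noting that an isomorphism is an elementary $\pm\varphi$-embedding. ∎

**Proof of Theorem C.** Apply Lemma 2.4(i) and Theorem 3.1 with $\mu=\beth_\omega$. ∎

**The remaining case.** Suppose $\dot I(\lambda,T_1,T)<2^\lambda$ for some $\lambda\ge|T_1|+\aleph_2$. Then $T$ is stable and $\lambda=|T_1|$ is exceptional. With $\mu$ as in Theorem B, (7) gives $2^\lambda=2^\mu$. By Theorem B(a), $\mu$ is not an uncountable strong limit. By Theorem 4.1, $\mathrm{Cov}(\lambda,\kappa^+,\kappa)$ fails for *every* regular $\kappa\in(\mu^+,\lambda)$. I do not know whether this configuration is consistent.
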